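\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{CP}^1}
\newcommand{\FI}{F_{\mathrm I}}
\newcommand{\HI}{H_{\mathrm I}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{im}

\title{An elementary proof of the Yang--Baxter criterion\\
for quadrirational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papageorgiou, Suris, Tongas and Veselov characterized the Yang--Baxter property
of generic quadrirational maps by the invariance of their singularities. We give
a short proof that starts from the formula for the maps and uses none of their
structure theory. Sufficiency holds because a line meets a quadric in two
points. Necessity follows by comparing the kernels of two $2\times2$ matrices.
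We also correct a convention in the original statement.
\end{abstract}

\section{The theorem}

A \emph{frame} is an ordered quadruple $X=(x_1,\dots,x_4)$ of distinct points of
$\PP$. Let $\sigma_X$ be the M\"obius map taking $X$ to a frame of the form
$S_\alpha=(\infty,1,0,\alpha)$. The number $\alpha=q(X)$ is the cross-ratio of
$X$. For a permutation $\pi$ put $X^\pi=(x_{\pi(1)},\dots,x_{\pi(4)})$. Recall
that $q(X^\pi)=m_\pi(q(X))$ for a M\"obius map $m_\pi$, and that $m_\pi=\id$
exactly when $\pi$ lies in the Klein group
$K=\{\id,(12)(34),(13)(24),(14)(23)\}$.

For distinct $\alpha,\beta\in\mathbb C\setminus\{0,1\}$, the map $\FI$ of Adler,
Bobenko and Suris \cite{ABS} is $F_{\alpha\beta}\colon(x,y)\mapsto(u,v)$, where
\begin{equation}\label{F}
u=\alpha yP,\qquad v=\beta xP,\qquad
P=\frac{(1-\beta)x+\beta-\alpha+(\alpha-1)y}
       {\beta(1-\alpha)x+(\alpha-\beta)xy+\alpha(\beta-1)y}.
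\end{equation}
The generic quadrirational maps, which we call maps of \emph{type I}, arise from
it by independent M\"obius changes of $x,y,u,v$. Thus they are the maps
\[
[X,Y\to U,V]=(\sigma_U\times\sigma_V)^{-1}\circ F_{\alpha\beta}\circ
(\sigma_X\times\sigma_Y),
\qquad q(X)=q(U)=\alpha,\quad q(Y)=q(V)=\beta .
\]
We shall see that the singular points of this map are the $(x_i,y_i)$, and those
of its inverse are the $(u_i,v_i)$. So this is the labelling by singularities
used in \cite{PSTV}.

Let $\Lambda$ be the set of pairs of frames $(X,U)$ with $q(X)=q(U)$, and let
$\Lambda_\pi\subset\Lambda$ be the subset where $U=X^\pi$. For $\lambda=(X,U)$
and $\mu=(Y,V)$ in $\Lambda$, put
\begin{equation}\label{R}
R(\lambda,\mu)=[X,V\to U,Y].
\end{equation}
This requires $q(X)\ne q(Y)$: for $\alpha=\beta$, formula \eqref{F} becomes
$(x,y)\mapsto(y,x)$, which is not quadrirational.

\begin{theorem}[{\cite[Theorem 1]{PSTV}}]\label{main}
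Let $\lambda_1,\lambda_2,\lambda_3\in\Lambda$ have distinct cross-ratios, and
let $R_{kl}$ act as $R(\lambda_k,\lambda_l)$ on the factors $k,l$ of $(\PP)^3$.
The following are equivalent.
\begin{itemize}
\item[\rm(a)] The Yang--Baxter relation
$R_{23}R_{13}R_{12}=R_{12}R_{13}R_{23}$ holds.
\item[\rm(b)] The parameters $\lambda_1,\lambda_2,\lambda_3$ lie in the same
$\Lambda_\pi$, with $\pi\in K$.
\item[\rm(c)] Each of the three maps has the same singular set as its inverse.
\end{itemize}
\end{theorem}

\paragraph{The convention.}
In \cite{PSTV} the map attached to $(\lambda,\mu)$ is printed as $[X,Y\to U,V]$.
The intended convention is \eqref{R}. Indeed, that paper identifies the case
$\pi=(13)(24)$ with its map $\HI$, whose data it gives as
$[S_\alpha,S_\beta^\pi\to S_\alpha^\pi,S_\beta]$. With the printed convention,
(a) still implies (b), but the converse is false for every $\pi\ne\id$. We prove
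this in Section~\ref{printed}, so both readings are settled.

\paragraph{Previous proofs.}
The only earlier proof of the criterion that we know is the one in \cite{PSTV}.
It rests on the singularity theory of \cite{ABS} (Theorems 18, 19, 21 and 22
there). In particular, it imports the characterization of consistent systems of
maps on a cube by matching singularities, which carries the difficulty of both
directions.

The special case saying that $\FI$ is a Yang--Baxter map has several proofs. In
\cite[Section 2]{ABS} it follows from an incidence theorem for pencils of
conics, together with a computation identifying \eqref{F} with a geometric
construction. It also follows, through $\HI$, from Adler's identity for three
involutions with two common invariants, which is proved by computation
\cite{Adler,Kas}. Or it can be reduced to checking a refactorization identity
for Lax matrices \cite{SV,KKN}. These arguments do not address necessity.

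\paragraph{What is new.}
We replace the imported theory by two short arguments.
\begin{itemize}
\item For $\FI$, the two sides of the Yang--Baxter relation are mutually inverse
and preserve a map whose generic fibre has at most two points. Hence they are
equal (Proposition~\ref{FI}).
\item Necessity is read off from a single equality of kernels,
equation~\eqref{ker}.
\end{itemize}
No blow-ups, conics or classification results are used, and no composition of
maps or product of matrices is expanded. Sections~\ref{map}--\ref{nec} contain
the whole proof.

Three ingredients are known, and we rederive them. The separated form \eqref{E}
of $\FI$ appears in \cite{Atk}; see \cite{KN,Kas} for invariants in separated
variables. The matrix identity \eqref{lax} is due to Suris and Veselov
\cite{SV}. The passage from $\FI$ to general $\pi\in K$ is in substance that of
\cite{PSTV}. We do not discuss the list of ten families in the last section of
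\cite{PSTV}, which also involves degenerate types and is known not to be
exhaustive \cite{KKN}.

\section{The maps of type I}\label{map}

For generic $(x,y)$, the point \eqref{F} is the unique solution $(u,v)$ of the
linear system
\begin{equation}\label{E}
\frac{xu}{\alpha}=\frac{yv}{\beta},\qquad
\frac{(x-1)(u-1)}{1-\alpha}=\frac{(y-1)(v-1)}{1-\beta}.
\end{equation}
Indeed, the first equation says that $u=\alpha yP$ and $v=\beta xP$ for some
$P$, and the second determines $P$. The map $F_{\alpha\beta}$ is dominant: it
interchanges the two coordinate axes, so its image lies in no irreducible curve.
The symmetries of \eqref{E} now show that $F_{\alpha\beta}$ is a birational
involution, and that exchanging the two factors of $\PP\times\PP$ turns
$[X,Y\to U,V]$ into $[Y,X\to V,U]$.

Consider the $1$-form
\[
\omega_\alpha(x,u)=\frac{(t-x)(t-u)}{t(t-1)(t-\alpha)}\,dt .
\]
It is determined by its simple poles $S_\alpha$, its zeros $x,u$, and its
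residue $-1$ at $\infty$. Equations \eqref{E} say that $\omega_\alpha(x,u)$ and
$\omega_\beta(y,v)$ have equal residues at $0$ and at $1$. Since residues sum to
zero, the residues at the fourth poles agree too:
\begin{equation}\label{E3}
\frac{(x-\alpha)(u-\alpha)}{\alpha(\alpha-1)}
=\frac{(y-\beta)(v-\beta)}{\beta(\beta-1)}.
\end{equation}

\begin{lemma}\label{relabel}
$[X^\pi,Y^\pi\to U^\pi,V^\pi]=[X,Y\to U,V]$ for every permutation $\pi$.
\end{lemma}

\begin{proof}
Let $r,s$ be the M\"obius maps taking $S_\alpha^\pi,S_\beta^\pi$ to frames
$S_{\alpha'},S_{\beta'}$. We must show that $F_{\alpha\beta}(x,y)=(u,v)$ implies
$F_{\alpha'\beta'}(rx,sy)=(ru,sv)$ for generic $(x,y)$. Transport
$\omega_\alpha(x,u)$ by $r$ and $\omega_\beta(y,v)$ by $s$. The residues at
corresponding poles remain equal, and after a common rescaling the new forms are
$\omega_{\alpha'}(rx,ru)$ and $\omega_{\beta'}(sy,sv)$. So \eqref{E} holds for
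the new data.
\end{proof}

We view points of $\PP$ as lines in $\mathbb C^2$, and take matrices up to
nonzero scalars.

\begin{lemma}\label{matrix}
The map $[X,Y\to U,V]$ has the form $u=M(y)x$, $v=N(x)y$, where $M$ and $N$ are
nonzero $2\times2$ matrices depending regularly on a point of $\PP$. They are
invertible for $y\notin Y$ and $x\notin X$ respectively, and
\[
\ker M(y_i)=x_i,\quad \im M(y_i)=u_i,\qquad
\ker N(x_i)=y_i,\quad \im N(x_i)=v_i .
\]
For every fixed $x$ the function $y\mapsto M(y)x$ is nonconstant, and likewise
for $N$.
\end{lemma}

\begin{proof}
By symmetry and M\"obius changes, it suffices to treat $M$ for
$F_{\alpha\beta}$. From \eqref{F},
\[
M(y)=\begin{pmatrix}
\alpha(1-\beta)y & \alpha y\,(\beta-\alpha+(\alpha-1)y)\\
\beta(1-\alpha)+(\alpha-\beta)y & \alpha(\beta-1)y
\end{pmatrix},
\]
which we divide by $y^2$ near $\infty$. At $y=\infty,1,0,\beta$ this is a
nonzero multiple of
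\[
\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\quad
\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\begin{pmatrix}\alpha&-\alpha^2\\1&-\alpha\end{pmatrix},
\]
with kernel and image both equal to $\infty,1,0,\alpha$ respectively. The
polynomial $\det M(y)$ has degree exactly three, so $1,0,\beta$ are all its
roots. Finally, $M(y_i)x=u_i$ whenever $x\ne x_i$, so $y\mapsto M(y)x$ takes at
least three values.
\end{proof}

In particular, the singular points of $[X,Y\to U,V]$ are the $(x_i,y_i)$, and
those of its inverse $[U,V\to X,Y]$ are the $(u_i,v_i)$.

From now on $\lambda_1=(X,U)$, $\lambda_2=(Y,V)$, $\lambda_3=(Z,W)$ have
distinct cross-ratios $\alpha,\beta,\gamma$. Thus
\begin{equation}\label{three}
R_{12}=[X,V\to U,Y],\qquad R_{13}=[X,W\to U,Z],\qquad R_{23}=[Y,W\to V,Z].
\end{equation}

\section{Sufficiency}\label{suf}

Let $F_{12},F_{13},F_{23}$ act as
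$F_{\alpha\beta},F_{\alpha\gamma},F_{\beta\gamma}$ on the indicated factors.

\begin{proposition}\label{FI}
$F_{23}F_{13}F_{12}=F_{12}F_{13}F_{23}$.
\end{proposition}

\begin{proof}
Call the left side $L$. The right side is $L^{-1}$, so we must show that
$L^2=\id$. Write the three steps of $L$ as
\[
(x,y,z)\mapsto(x',y',z)\mapsto(x'',y',z')\mapsto(x'',y'',z'').
\]
The first equation of \eqref{E} gives
\[
\frac{xx'}{\alpha}=\frac{yy'}{\beta},\qquad
\frac{zz'}{\gamma}=\frac{x'x''}{\alpha},\qquad
\frac{y'y''}{\beta}=\frac{z'z''}{\gamma}.
\]
Multiplying these, we get $xz/y=x''z''/y''$. The same cancellation applies to
the second equation of \eqref{E} and to \eqref{E3}. So $L$ preserves the three
functions
\[
\frac{xz}{y},\qquad \frac{(x-1)(z-1)}{y-1},\qquad
\frac{(x-\alpha)(z-\gamma)}{y-\beta}.
\]
Let $a,b,c$ be their values at a generic point $p=(x_0,y_0,z_0)$; in particular
$x_0,z_0\notin\{0,1,y_0\}$. Then $p$, $Lp$ and $L^2p$ all solve
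\begin{equation}\label{fibre}
xz=ay,\qquad (x-1)(z-1)=b(y-1),\qquad (x-\alpha)(z-\gamma)=c(y-\beta).
\end{equation}

This system has at most two solutions. To see this, subtract the first equation
from the other two. This expresses $x+z$ and $\gamma x+\alpha z$ as affine
functions of $y$. Since $\alpha\ne\gamma$, we obtain a line $x=\xi(y)$,
$z=\zeta(y)$ through $p$. The remaining equation $\xi(y)\zeta(y)=ay$ has at most
two roots unless it holds identically. In that case the whole line solves
\eqref{fibre}, and one of $\xi,\zeta$ is constant. If $\zeta\equiv z_0$, the
first two equations give $\xi(0)=0$ and $\xi(1)=1$. Then $\xi(y)=y$, so
$x_0=y_0$, which is excluded. In the same way $\xi\equiv x_0$ would give
$z_0=y_0$.

Hence two of $p,Lp,L^2p$ coincide. As $L$ is birational and $p$ is generic,
$L^2p=p$.
\end{proof}

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(a)}]
Since $\pi^2=\id$, the permutation $\pi$ exchanges $X$ with $U$, $Y$ with $V$,
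and $Z$ with $W$. By Lemma~\ref{relabel}, each arrow in \eqref{three} may
therefore be reversed without changing the map. The two sides of (a) are then
the chains
\begin{gather*}
(X,V,Z)\xrightarrow{R_{12}}(U,Y,Z)\xrightarrow{R_{13}}(X,Y,W)
       \xrightarrow{R_{23}}(X,V,Z),\\
(X,V,Z)\xrightarrow{R_{23}}(X,Y,W)\xrightarrow{R_{13}}(U,Y,Z)
       \xrightarrow{R_{12}}(X,V,Z).
\end{gather*}
In the coordinates $\sigma$ given by the displayed frames, each $R_{kl}$ is
$F_{kl}$. The two chains are therefore equal by Proposition~\ref{FI}.
\end{proof}

\section{Necessity}\label{nec}

Note first that if $\lambda_1,\lambda_2,\lambda_3\in\Lambda_\pi$ for some
permutation $\pi$, then $m_\pi$ fixes the three points $\alpha,\beta,\gamma$. So
$\pi\in K$ automatically.

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(b)}]
Let $M_{kl},N_{kl}$ be the matrices of $R_{kl}$ from Lemma~\ref{matrix}. The
first coordinate of (a) says that, up to a scalar,
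\begin{equation}\label{lax}
M_{13}(z)\,M_{12}(y)=M_{12}(y')\,M_{13}(z'),
\qquad\text{where } y'=M_{23}(z)y,\quad z'=N_{23}(y)z .
\end{equation}
By continuity, this holds wherever $y',z'$ are defined and both products are
nonzero. Fix any $y\in\PP$ and let $z$ be generic. Since $y'$ is a nonconstant
function of $z$, the left factors $M_{13}(z)$ and $M_{12}(y')$ are both
invertible. So \eqref{lax} applies and gives
\begin{equation}\label{ker}
\ker M_{12}(y)=\ker M_{13}(z').
\end{equation}

Take $y=v_i$. The left kernel is $x_i$, which forces $z'=w_i$ for generic $z$.
Thus $N_{23}(v_i)$ has rank one and image $w_i$. By Lemma~\ref{matrix} for
$R_{23}$, this means that $v_i=y_j$ and $w_i=z_j$ for some $j=\pi(i)$. Hence
$V=Y^\pi$ and $W=Z^\pi$ for one permutation $\pi$.

Exchanging the first and third factors of $(\PP)^3$ turns (a) into the same
relation for the parameters $(W,Z),(V,Y),(U,X)$. So also $Y=V^{\rho}$ and
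$X=U^{\rho}$ for one permutation $\rho$. Then $\rho=\pi^{-1}$, and $U=X^\pi$.
\end{proof}

\begin{proof}[Proof of {\rm(b)$\Leftrightarrow$(c)}]
The singular sets of $R(\lambda_1,\lambda_2)$ and its inverse are
$\{(x_i,v_i)\}$ and $\{(u_i,y_i)\}$. They coincide exactly when
$\lambda_1\in\Lambda_\pi$ and $\lambda_2\in\Lambda_{\pi^{-1}}$ for some $\pi$.
So (c) says that $\lambda_k\in\Lambda_{\pi_k}$ with
$\pi_1\pi_2=\pi_1\pi_3=\pi_2\pi_3=\id$. This forces $\pi_1=\pi_2=\pi_3$, which
gives (b). The converse holds because $\pi^2=\id$ for $\pi\in K$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The printed convention}\label{printed}

This section is not needed for Theorem~\ref{main}. It determines what is true if
the convention of \cite{PSTV} is read literally.

\begin{proposition}
The maps
\[
R_{12}=[X,Y\to U,V],\qquad R_{13}=[X,Z\to U,W],\qquad R_{23}=[Y,Z\to V,W]
\]
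satisfy the Yang--Baxter relation if and only if $U=X$, $V=Y$ and $W=Z$.
\end{proposition}

\begin{proof}
Sufficiency is the case $\pi=\id$ of Theorem~\ref{main}. For necessity, note
that the derivation of \eqref{lax} and \eqref{ker} applies to any three maps of
type I. For $y=y_i$ we now have $z'=w_i$, so \eqref{ker} reads
$x_i=\ker M_{13}(w_i)$. Hence $W=Z$. Exchanging the first and third factors
gives $U=X$.

Finally, put $z=z_i$ in \eqref{lax} and let $y$ be generic. Then $y'=v_i$, and
$z'$ is a nonconstant function of $y$, so the right factors are invertible.
Comparing images gives $u_i=\im M_{12}(v_i)$. Hence $V=Y$.
\end{proof}

For a numerical example, take $\pi=(13)(24)$ and the parameters
$(S_\alpha,S_\alpha^\pi)\in\Lambda_\pi$ with $\alpha=2,3,4$. The printed
convention gives the maps $(x,y)\mapsto\bigl(1/(yP),\,1/(xP)\bigr)$, with $P$ as
in \eqref{F}, and
\[
R_{23}R_{13}R_{12}(1,2,1)=\bigl(2,\tfrac94,1\bigr),\qquad
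R_{12}R_{13}R_{23}(1,2,1)=\bigl(1,\tfrac98,4\bigr).
\]
Veselov \cite{Ves} observed a similar failure for a sign change of the
degenerate map $F_{\mathrm V}$.

\begin{thebibliography}{9}

\bibitem{Adler} V.\,E.~Adler,
\emph{On a class of third order mappings with two rational invariants},
arXiv:nlin/0606056.

\bibitem{ABS} V.\,E.~Adler, A.\,I.~Bobenko and Yu.\,B.~Suris,
\emph{Geometry of Yang--Baxter maps: pencils of conics and quadrirational
mappings}, Comm. Anal. Geom. \textbf{12} (2004), 967--1007; arXiv:math/0307009.

\bibitem{Atk} J.~Atkinson,
\emph{Idempotent biquadratics, Yang--Baxter maps and birational representations
of Coxeter groups}, arXiv:1301.4613.

\bibitem{Kas} P.~Kassotakis,
\emph{Invariants in separated variables: Yang--Baxter, entwining and transfer
maps}, SIGMA \textbf{15} (2019), 048; arXiv:1901.01609.

\bibitem{KKN} P.~Kassotakis, T.\,E.~Kouloukas and M.~Nieszporski,
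\emph{On refactorization problems and rational Lax matrices of quadrirational
Yang--Baxter maps}, arXiv:2501.15344.

\bibitem{KN} P.~Kassotakis and M.~Nieszporski,
\emph{Difference systems in bond and face variables and non-potential versions
of discrete integrable systems}, arXiv:1710.11111.

\bibitem{PSTV} V.\,G.~Papageorgiou, Yu.\,B.~Suris, A.\,G.~Tongas and
A.\,P.~Veselov, \emph{On quadrirational Yang--Baxter maps},
SIGMA \textbf{6} (2010), 033; arXiv:0911.2895.

\bibitem{SV} Yu.\,B.~Suris and A.\,P.~Veselov,
\emph{Lax matrices for Yang--Baxter maps}, arXiv:math/0304122.

\bibitem{Ves} A.\,P.~Veselov,
\emph{Yang--Baxter maps: dynamical point of view}, arXiv:math/0612814.

\end{thebibliography}

\end{document}
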